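# Three widths, one value: Treewidth, pathwidth, bandwidth and treedepth of random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study four classical width parameters of the binomial random graph $G(n,p)$. For fixed $p$, we prove that treewidth, pathwidth and bandwidth are exactly equal with high probability. In particular, they coincide for almost all graphs. Their common value is concentrated on two consecutive integers. Treedepth behaves differently. If $p$ is bounded away from one and $d=np$ exceeds a large constant, then with high probability it equals
$$n-(1+\sqrt2)\log_b d+\sqrt2\log_b\ln d+O(1/p),\qquad b=1/(1-p).$$
Both proofs localise the part of an optimal decomposition that determines its width, and apply the first and second moment method to that part. The results sharpen theorems of Kuang and McDiarmid and of Perarnau and Serra.

## 1. Introduction

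### 1.1. Models and background

The *binomial random graph* $G=G(n,p)$ has vertex set $V=\{1,\dots,n\}$ and contains each edge independently with probability $p$. We set $q=1-p$, $b=1/q$ and $d=np$. An event holds *with high probability* (w.h.p.) if its probability tends to one as $n\uparrow\infty$.

A *tree decomposition* of a graph is a tree $T$ with *bags* $W_x\subseteq V$, $x\in T$, such that each edge lies in a bag and the bags containing any given vertex form a non-empty subtree. Its width is $\max_x|W_x|-1$. The *treewidth* $\operatorname{tw}$ is the least possible width, and the *pathwidth* $\operatorname{pw}$ is the least width when $T$ is a path. The *bandwidth* $\operatorname{bw}$ is the minimum, over linear orders of $V$, of the largest distance between adjacent vertices.

An *elimination forest* is a rooted forest on $V$ in which each edge of the graph joins an ancestor to a descendant. The *treedepth* $\operatorname{td}$ is the least height of such a forest, counted in vertices. Every graph satisfies (see [2])
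$$\operatorname{tw}\le\operatorname{pw}\le\operatorname{bw},\qquad \operatorname{pw}\le\operatorname{td}-1.\tag{1.1}$$
These parameters can be far apart, even for trees. For random graphs, the following is known.

(i) For constant $d>1$, the treewidth is linear in $n$. Lee, Lee and Oum [10] proved this after work of Kloks [8] and Gao [6]. Do, Erde and Kang [4] treated the barely supercritical case.

(ii) If $d\uparrow\infty$, then $\operatorname{tw}(G)=n-o(n)$, see [14]. Perarnau and Serra [12] showed that both $\operatorname{tw}(G)$ and $\operatorname{td}(G)$ are $n-O(\sqrt{n/p})$.

(iii) For fixed $p$, Kuang and McDiarmid [9] proved that
$$\operatorname{bw}(G)=n-(2+\sqrt2+o(1))\log_b n.$$
Kalinowski, Kamčev and Sudakov [7] found the same constant for the zero forcing number.

The proof in [12] excludes small balanced separators. A more careful count of separators improves its error term to $O(\log_b d)$, but this neither identifies the constant nor distinguishes treewidth from treedepth. In this paper, we determine how the four parameters in (1.1) compare on a typical graph.

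### 1.2. Results

Our first result involves a constant $\rho$. Call an $s\times s$ matrix *triangular* if its rows and its columns can be reordered, independently, so that entry $(i,j)$ vanishes whenever $i\le j$. Let $\pi_s$ be the probability that a matrix of independent Bernoulli$(p)$ entries is triangular, and set
$$\rho_s\equiv\frac{\pi_s}{(s!)^2q^{s(s+1)/2}},\qquad \rho\equiv\lim_{s\uparrow\infty}\rho_s^{1/s}.\tag{1.2}$$
By Lemma 3.3, the limit exists and lies in $[p^2,1]$. Let
$$\kappa_n\equiv(2+\sqrt2)\log_bn-\sqrt2\log_b\Big(\frac{\log_bn}{\mathrm e}\Big)+\log_b\rho-\frac12.\tag{1.3}$$

**Theorem 1.1.** *Fix $p\in(0,1)$ and $\epsilon>0$. Then, w.h.p.,*
$$\operatorname{tw}(G)=\operatorname{pw}(G)=\operatorname{bw}(G),\tag{1.4}$$
*and*
$$\lfloor\kappa_n-\epsilon\rfloor\le n-1-\operatorname{tw}(G)\le\lfloor\kappa_n+\epsilon\rfloor.\tag{1.5}$$

**Theorem 1.2.** *For every $p_0<1$, there are constants $C$ and $d_0$ such that, if $d_0/n\le p=p(n)\le p_0$, then w.h.p.*
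$$\Big|\,n-\operatorname{td}(G)-(1+\sqrt2)\log_bd+\sqrt2\log_b\ln d\,\Big|\le\frac Cp.\tag{1.6}$$

For $p=1/2$, (1.4) says that treewidth equals bandwidth for almost all graphs. The same then holds for every parameter between the two. The iterated logarithms in (1.3) and (1.6) have the same coefficient, so that, for fixed $p$, w.h.p.
$$\operatorname{td}(G)-\operatorname{tw}(G)=\log_bn+O(1).$$
The two values allowed by (1.5) cannot be reduced to one for all $n$, see the remark in Subsection 5.1. We do not know a closed form for $\rho$, and we do not claim (1.4) when $p\downarrow0$.

It is known from [9] that bandwidth is governed by triangular patterns of non-edges. As in [7], we trim both ends of such a pattern before counting it. Theorem 1.1 needs two further ingredients. The first is that branching in the relevant part of a tree decomposition reduces the first moment by a power of $n$. The second is a variance estimate that loses only a factor $n^{o(1)}$. Hence, whenever a branching decomposition of some width is likely to exist, so is a linear order of the same width.

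For treedepth, an extremal pattern consists of about $\sqrt2\log_bd$ vertices that span a graph of small treedepth, and about $\log_bd$ further vertices with no neighbour among them.

### 1.3. Outline of the paper

We fix notation in Section 2 and collect tools in Section 3. In Section 4, we localise optimal tree decompositions and elimination forests. Section 5 derives the two theorems from these localisations and four moment estimates, which are proved in Appendix A.

## 2. Notation

Two vertex sets are *anticomplete* if they are disjoint and no edge joins them. A *non-edge* is a pair of distinct non-adjacent vertices. We always assume that $n$ is large.

**Notation for Theorem 1.1.** Here $p$ is fixed and $k$ is an integer with $|k-\kappa_n|\le3$. Set
$$L\equiv\log_bn,\qquad t\equiv\lfloor L-3\log_bL\rfloor,\qquad m\equiv k-t,\qquad s\equiv k-2t.$$
Then
$$t\sim L,\qquad s\sim\sqrt2L,\qquad L^3\le nq^t\le bL^3.\tag{2.1}$$

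A *frame* is a quadruple $Q=(A_0,A_1,B_1,B_0)$ of vertex sets of sizes $t,s,s,t$. The sets are pairwise disjoint, except that $A_1$ and $B_1$ may intersect. The frame is *proper* if $A_1\cap B_1=\emptyset$. We call the elements of $A=A_0\cup A_1$ *rows* and those of $B=B_1\cup B_0$ *columns*.

Number the rows $\alpha_1,\dots,\alpha_m$ with $A_0$ first, and the columns $\beta_{t+1},\dots,\beta_k$ with $B_0$ last. Each such numbering defines a *pattern*
$$H=\{(\alpha_i,\beta_j):\ i\le m,\ j>t,\ i\le j\},\qquad |H|=\tfrac12k(k+1)-t(t+1).$$
A frame has at most $(s!)^2$ patterns. All of them contain $A_0\times B$ and $A\times B_0$.

A proper frame is *good* if one of its patterns consists of non-edges. This has probability
$$\theta\equiv q^{m^2-s^2}\pi_s\ge q^{|H|}.\tag{2.2}$$
We write $N_k$ for the number of good frames and $\mu_k\equiv\mathbb E[N_k]$.

**Notation for Theorem 1.2.** Here $d_0/n\le p\le p_0$, and
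$$\ell\equiv\ln d,\qquad\omega\equiv1/\ln b,\qquad\Lambda\equiv\omega\ell=\log_bd,\qquad M\equiv\log_b\ell,\qquad h\equiv\Lambda-M.$$
The letters $c,C$ denote positive constants that depend only on $p_0$ and may change from line to line. The constant $d_0$ is chosen after all other constants. Note that
$$c/p\le\omega\le1/p,\qquad b^h=d/\ell,\qquad \Lambda\ge c\ln n.$$
The *deficiency* of $S\subseteq V$ is $\delta(S)\equiv|S|-\operatorname{td}(G[S])$. Theorem 1.2 states that, w.h.p.,
$$|\delta(V)-\Lambda-\sqrt2h|\le C\omega.\tag{2.3}$$

## 3. Preliminaries

The first tool is McDiarmid's comparison of undirected and directed random graphs. We include its short proof.

**Lemma 3.1** ([11]). *Let $\xi$ be a $V\times V$ matrix of independent Bernoulli$(p)$ entries. Let $\mathcal F$ be a family of subsets of $V\times V$, none of which contains a pair $(u,u)$, or both $(u,v)$ and $(v,u)$. Then*
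$$\mathbb P(\text{some }F\in\mathcal F\text{ consists of non-edges of }G)\le\mathbb P(\xi\text{ vanishes on some }F\in\mathcal F).$$

*Proof.* Replace the equal entries $(u,v)$ and $(v,u)$ of the adjacency matrix by independent ones, one pair at a time. Given all other entries, the event is either determined, or requires a specified one of the two entries to vanish, or requires at least one to vanish. In the last two cases, its probability is $q$ before the replacement and at least $q$ afterwards. ∎

We use Talagrand's convex distance inequality in the following special case.

**Lemma 3.2** ([13], Theorem 4.1.1). *Let $\mathcal A,\mathcal B$ be events in a finite product probability space. Suppose that each point of $\mathcal A$ has a set of at most $g$ coordinates within which it differs from every point of $\mathcal B$ in at least $x$ places. Then $\mathbb P(\mathcal A)\mathbb P(\mathcal B)\le\mathrm e^{-x^2/(4g)}$.*

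**Lemma 3.3.** *The limit in (1.2) exists, and $p^2\le\rho\le1$.*

*Proof.* Take a triangular matrix of size $s+s'$ in a witnessing order, and split its rows and columns after the first $s$. The two diagonal blocks are triangular and the upper right block vanishes. Hence
$$\pi_{s+s'}\le\tbinom{s+s'}s^2q^{ss'}\pi_s\pi_{s'},$$
that is, $\rho_{s+s'}\le\rho_s\rho_{s'}$. By Fekete's lemma, the limit exists and is at most $\rho_1=1$.

For the lower bound, consider matrices with zeros where $i\le j$ and ones where $i-j\in\{1,2\}$. Row 1 is the only zero row. Row 2 is the only row with exactly one non-zero entry, and this entry identifies column 1. Deleting row 1 and column 1 leaves a matrix of the same form. Thus at most one pair of orders brings a given matrix into this form, and $\pi_s\ge(s!)^2q^{s(s+1)/2}p^{2s}$. ∎

The following facts are immediate from the definition of treedepth.

(D1) Adding a vertex to $S$ increases $\delta(S)$ by $0$ or $1$.

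(D2) If $G[S]$ is connected and $v$ is the root of an optimal elimination forest, then $\delta(S\setminus\{v\})=\delta(S)$.

(D3) If $X$ and $Y$ are anticomplete, then $\delta(X\cup Y)=\min\{\delta(X)+|Y|,\ \delta(Y)+|X|\}$.

**Lemma 3.4.** *Let $k\ge0$ be an integer. Every set of deficiency at least $k$ contains such a set with at most $2k$ vertices.*

*Proof.* We use induction on $k$, the case $k=0$ being trivial. Let $S$ be minimal with $\delta(S)\ge k$. By (D2), $S$ splits into anticomplete sets $X,Y$ of sizes $x\ge y\ge1$. We may assume $x>k$.

By (D3) and induction, there is $X'\subseteq X$ with $\delta(X')\ge(k-y)_+$ and $|X'|\le2(k-y)_+$. By (D3), deleting a vertex of $X\setminus X'$ from $S$ would leave deficiency at least $k$. Hence $X'=X$, so $y<k$ and $x+y\le2k$. ∎

## 4. Localisation of optimal decompositions

### 4.1. Localisation of tree decompositions

We show that treewidth and bandwidth are both controlled by the existence of a good frame. The easier direction is that a good frame can be completed to a linear order.

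**Proposition 4.1** (Completion). *W.h.p., $N_k>0$ implies $\operatorname{bw}(G)\le n-1-k$.*

*Proof.* By (2.1), the number of common non-neighbours of a fixed $t$-set is binomial with mean at least $L^3/2$. By Chernoff's bound, it is smaller than $L^3/4$ with probability at most $\mathrm e^{-L^3/16}$. There are $\mathrm e^{O(L^2)}$ such sets, so w.h.p. each has more than $2k$ common non-neighbours.

On this event, take a good frame and a numbering whose pattern consists of non-edges. Choose unused common non-neighbours $\beta_1,\dots,\beta_t$ of $A_0$ and $\alpha_{m+1},\dots,\alpha_k$ of $B_0$. We obtain $2k$ distinct vertices such that
$$\alpha_i\beta_j\text{ is a non-edge for all }1\le i\le j\le k.\tag{4.1}$$
Put $\alpha_i$ in position $i$ and $\beta_j$ in position $n-k+j$. The pairs at distance at least $n-k$ are exactly those in (4.1). ∎

A tree decomposition yields a version of (4.1) with some pairs missing.

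**Lemma 4.2** (Heavy path). *Suppose that $\operatorname{tw}(G)\le n-1-k$. Then there are sequences $\alpha_1,\dots,\alpha_k$ and $\beta_1,\dots,\beta_k$, each without repetitions, and disjoint intervals of $\{1,\dots,k\}$, called blocks, such that:*

*(i) if $i\le j$ and no block contains both $i$ and $j$, then $\alpha_i\beta_j$ is a non-edge;*

*(ii) on each block, $\alpha_i=\beta_i$, and these vertices increase with $i$;*

*(iii) each block $I$ is preceded by at least $|I|$ indices and followed by at least $|I|$ indices.*

*Proof.* There is a tree decomposition in which every bag has $n-k$ vertices and adjacent bags share $n-k-1$ vertices (a smooth decomposition, see [1, Section 2]). If its tree $T$ is rooted, each non-root node introduces one new vertex. Hence $T$ has $k$ edges.

For an edge of $T$ directed from $x$ to $y$, let $T(x,y)$ be the component of $T-xy$ containing $y$. Its *label* is the unique vertex of $W_y\setminus W_x$, which occurs only in bags of $T(x,y)$. Two observations follow.

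- If $T(x,y)$ and $T(x',y')$ are disjoint, the two labels form a non-edge.
- If $T(x',y')\subsetneq T(x,y)$, the labels differ, because $y\notin T(x',y')$.

Root $T$ at a centroid, that is, a node whose removal leaves components with at most $(k+1)/2$ nodes. Enter the two largest of these components. In each, move repeatedly to a child with a largest subtree until a leaf is reached. This gives a path $x_0,\dots,x_r$ between two leaves. By construction, a side branch attached at $x_a$ has at most as many nodes as each of $T(x_a,x_{a-1})$ and $T(x_a,x_{a+1})$.

List the edges of $T$ as follows: $x_0x_1$, then the side branches at $x_1$ one after another, then $x_1x_2$, and so on. The edges of one side branch, including the attaching edge, form a block. Let $\alpha_i$ be the label of the $i$-th edge directed away from $x_r$, and $\beta_i$ its label when directed away from $x_0$.

Subtrees of a rooted tree are nested or disjoint, so neither sequence has repetitions. On a block the two directions agree, and we order its edges by their labels. This gives (ii). Under the condition in (i), the subtrees belonging to $\alpha_i$ and $\beta_j$ are disjoint, which gives (i). Finally, a block at $x_a$ is preceded by at least $|T(x_a,x_{a-1})|$ edges and followed by at least $|T(x_a,x_{a+1})|$ edges. This gives (iii). ∎

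A block saves some non-edges, but it uses its vertices twice. The next proposition shows that the loss of free vertices dominates.

**Proposition 4.3** (Cost of branching). *We have*
$$\mathbb P\big(\operatorname{tw}(G)\le n-1-k,\ N_k=0\big)\le n^{-1/20}\mu_k.$$

*Proof.* Suppose that the event occurs, and take the sequences of Lemma 4.2. They satisfy
$$\alpha_i\ne\beta_j\quad\text{for all }i<j.\tag{4.2}$$
Hence $\alpha_1,\dots,\alpha_m$ and $\beta_{t+1},\dots,\beta_k$ define a frame $Q$ with a pattern $H$. Let $Z=A_1\cap B_1$ and $z=|Z|$. If $z=0$, then no block meets $\{t+1,\dots,m\}$, and $Q$ is good. So $z\ge1$.

Suppose that some block contains both $t$ and $t+1$. Let $F_1\subseteq A_0$ be its vertices with index at most $t$, and let $Z_1$ be its other vertices. Similarly, for a block containing $m$ and $m+1$, let $F_2\subseteq B_0$ be its vertices with index larger than $m$, and let $Z_2$ be the others. If such a block does not exist, the corresponding sets are empty. With $f_a=|F_a|$ and $z_a=|Z_a|$, Lemma 4.2(iii) gives
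$$2f_a+z_a\le t,\qquad a=1,2.\tag{4.3}$$
Since $t<s$, the two blocks are different, and $Z_1,Z_2$ are disjoint subsets of $Z$. Define
$$D\equiv\{(u,v)\in Z\times Z:u\le v\}\cup(F_1\times Z_1)\cup(Z_2\times F_2).$$
By Lemma 4.2(ii), $D$ contains each pair of $H$ whose indices lie in a common block. Therefore both of the following events occur.

(E1) $F_1$ is anticomplete to $A_0\setminus F_1$, and $F_2$ is anticomplete to $B_0\setminus F_2$.

(E2) For some pattern $H$ of $Q$, the set $H\setminus D$ consists of non-edges and contains no pair together with its reverse.

To check the last condition, suppose that $\alpha_i=\beta_{j'}$ and $\alpha_{i'}=\beta_j$ with $i\le j$ and $i'\le j'$. By (4.2), $i\le j\le i'\le j'\le i$. So the pair has the form $(u,u)$, and it lies in $D$.

Now fix $Q,F_1,F_2,Z_1,Z_2$, and hence $D$. The events (E1) and (E2) concern disjoint sets of vertex pairs, so they are independent. By Lemma 3.1, $\mathbb P(\mathrm{E2})$ is at most the probability that $\xi$ vanishes on $H\setminus D$ for some pattern $H$ of $Q$. That event is independent of the entries of $\xi$ in $D$. If these entries vanish too, then $\xi$ vanishes on a whole pattern, which has probability $\theta$. Thus $\mathbb P(\mathrm{E2})\le\theta b^{|D|}$. Since $z\le s$,
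$$\mathbb P(\mathrm{E1}\cap\mathrm{E2})\le\theta\,b^{z(s+1)/2}\prod_{a=1,2}q^{f_a(t-f_a)-f_az_a}.\tag{4.4}$$

By (4.3), we have $f_a-t/5\le3f_a/5$ and $z_a\le t-f_a$. Hence
$$f_a(t-f_a)-f_az_a\ \ge\ \tfrac25f_a(t-f_a)-\tfrac15tz_a\ \ge\ \tfrac15t(f_a-z_a).$$
The sum of (4.4) over all $F_1,F_2,Z_1,Z_2$ satisfying (4.3) is therefore at most
$$\theta\,3^z\,b^{z((s+1)/2+t/5)}\,(1+q^{t/5})^{2t}\le\theta\,n^{0.92z}.$$
Here we used (2.1) and $1/\sqrt2+1/5<0.91$.

With $n'=n-2t-s$, the number of frames with $|Z|=z$, divided by the number of proper frames, equals
$$\binom sz\binom{n'}{s-z}\Big/\binom{n'}s\le(2s^2/n)^z.$$
The probability in question is thus at most $\mu_k\sum_{z\ge1}(2s^2n^{-0.08})^z\le n^{-1/20}\mu_k$. ∎

### 4.2. Localisation of elimination forests

For treedepth, we split off branches until their total size first reaches $h$.

**Proposition 4.4** (First large split). *Let $k>h$ be an integer with $\delta(V)\ge k$. Then there are pairwise anticomplete sets $U,X,Y$, of sizes $u,x,y$, such that*
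$$k\le u+x+y\le2k,\qquad u<h\le u+y,\qquad y\le x,\tag{4.5}$$
*and*
$$\delta(X)\ge k-u-y,\qquad\delta(Y)\ge k-u-x.\tag{4.6}$$

*Proof.* By Lemma 3.4, there is a set $S_0$ with $|S_0|\le2k$ and $\delta(S_0)\ge k$. Consider anticomplete pairs $(U,S)$ of subsets of $S_0$ with $|U|<h$ and $|U|+\delta(S)\ge k$. One such pair is $(\emptyset,S_0)$. Choose one with $|S|$ minimal.

Then $\delta(S)>0$, and $G[S]$ is disconnected by (D2). Split $S$ into non-empty anticomplete sets $X,Y$ with $y\le x$. Now (D3) gives (4.6), which implies $u+x+y\ge k$. If $u+y<h$, the pair $(U\cup Y,X)$ would contradict minimality. ∎

## 5. Proofs of Theorems 1.1 and 1.2

The four lemmas of this section are proved in Appendix A.

### 5.1. Proof of Theorem 1.1

We need the first two moments of the number of good frames.

**Lemma 5.1.** *We have $\mu_k=n^{\sqrt2(\kappa_n-k)+o(1)}$.*

**Lemma 5.2.** *We have $\mathbb E[N_k^2]\le(1+o(1))\mu_k^2+n^{o(1)}\mu_k$.*

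By Chebyshev's inequality and Lemma 5.2,
$$\mathbb P(N_k=0)\le o(1)+n^{o(1)}/\mu_k.\tag{5.1}$$
We use (5.1) if $\mu_k\ge n^{1/40}$, and Proposition 4.3 otherwise. In either case,
$$\mathbb P\big(\operatorname{tw}(G)\le n-1-k,\ N_k=0\big)=o(1).$$
Together with Proposition 4.1 and (1.1), this shows that w.h.p., for all $k$ with $|k-\kappa_n|\le3$,
$$\operatorname{tw}(G)\le n-1-k\iff N_k>0\iff\operatorname{bw}(G)\le n-1-k.\tag{5.2}$$

We may assume $\epsilon<1$. For $k=\lfloor\kappa_n-\epsilon\rfloor$, Lemma 5.1 and (5.1) give $N_k>0$ w.h.p. For $k=\lfloor\kappa_n+\epsilon\rfloor+1$, Lemma 5.1 gives $\mu_k\to0$, so $N_k=0$ w.h.p. Thus (5.2) implies (1.5). We may then apply (5.2) with $k=n-1-\operatorname{tw}(G)$. This gives $\operatorname{bw}(G)\le\operatorname{tw}(G)$, and (1.4) follows from (1.1). ∎

*Remark.* For $2k\le n$, the bound $\operatorname{bw}(G)\le n-1-k$ is equivalent to the existence of $2k$ distinct vertices satisfying (4.1). Deleting a uniformly chosen vertex shows that the probability of this event increases by at most $2k/(n+1)$ from $n$ to $n+1$. By Theorem 1.1, it passes from $o(1)$ to $1-o(1)$ while $\kappa_n$ goes from $k-1$ to $k+1$. So it equals $1/2+o(1)$ along a sequence of $n$, and concentration on one value fails along this sequence.

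### 5.2. Proof of Theorem 1.2

**Upper bound on the deficiency.** We combine Proposition 4.4 with the following estimate.

**Lemma 5.3.** *For each fixed set $X$ with $|X|\le6\Lambda$ and each integer $\sigma\ge0$,*
$$\mathbb P(\delta(X)\ge\sigma)\le C^\Lambda\ell^\sigma q^{\sigma^2/2}.$$

Let $k=\lceil\Lambda+\sqrt2h+C_1\omega\rceil$, where $C_1\ge1$ is chosen below. For large $d_0$, we have $\Lambda\le k\le3\Lambda$. Fix $u,x,y$ satisfying (4.5), and set
$$\sigma_1=(k-u-y)_+,\qquad\sigma_2=(k-u-x)_+,\qquad v=u+x+y.$$
There are at most $(3\mathrm en/v)^v\le C^\Lambda b^{hv}$ triples of disjoint sets with these sizes. The two conditions in (4.6) and anticompleteness are independent. By Lemma 5.3, the expected number of triples as in Proposition 4.4 with these sizes is at most $C^\Lambda q^\Psi$, where
$$\Psi=xy-(h-u)(x+y)-hu+\sum_{i=1,2}\Big(\frac{\sigma_i^2}2-M\sigma_i\Big).$$

Write $k'=k-u$ and $h'=h-u$. Each of $x,y,k'$ is at least $h'$. So replacing $x$ by $\min\{x,k'\}$, and then $y$ by $\min\{y,k'\}$, does not increase $\Psi$ and leaves $\sigma_1,\sigma_2$ unchanged. Afterwards $x=k'-\sigma_2$ and $y=k'-\sigma_1$. With $\sigma=\sigma_1+\sigma_2$, we get
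$$\begin{aligned}
\Psi&\ge k'^2-2h'k'-hu+\tfrac12\sigma^2-\sigma(k-h+M)\\
&\ge(k-h)^2-h^2+u(h-u)-\tfrac12(k-h+M)^2\\
&\ge\tfrac12(k-\Lambda)^2-h^2-M^2\\
&\ge\sqrt2\,C_1h\omega-M^2.
\end{aligned}$$
For large $d_0$, this is at least $C_1\Lambda\omega$, so that $q^\Psi\le\mathrm e^{-C_1\Lambda}$. Summing over $u,x,y$ gives
$$\mathbb P(\delta(V)\ge k)\le(6\Lambda+1)^3C^\Lambda\mathrm e^{-C_1\Lambda}.$$
Since $C$ does not depend on $C_1$, this tends to zero for a suitable $C_1$.

**Lower bound on the deficiency.** For a constant $C_2$, set
$$y=\lfloor h-4\omega\rfloor,\qquad a=\lfloor\sqrt2h+M-C_2\omega\rfloor,\qquad r=\lceil\log_2(4a)\rceil,\qquad g=a+r+y.$$
For large $d_0$,
$$\Lambda/2<y\le\Lambda\le a,\qquad g\le3\Lambda\le n/10,\qquad50\Lambda\le nq^y\le C\Lambda.\tag{5.3}$$
Let $V_1$ consist of the first $n_1=\lceil n/2\rceil$ vertices. A *candidate* is a pair $(I,Y)$ of disjoint subsets of $V_1$ with $|I|=a+r$ and $|Y|=y$. It is *good* if $I$ and $Y$ are anticomplete and $\operatorname{td}(G[I])\le r$.

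**Lemma 5.4.** *If $C_2$ is large enough, a good candidate exists with probability at least $1/(\mathrm e^\eta+o(1))$, where $\eta=18\omega\ell^2/\sqrt d$.*

Following Frieze [5], we amplify this probability by a concentration inequality. Let $\mathcal A$ be the event that a good candidate exists. Let $\mathcal B$ be the event that no candidate becomes good after deleting all edges at a set of at most $\omega$ vertices of $V_1$. We claim that $\mathbb P(\mathcal B)\to0$.

If $p\ge n^{-1/4}$, then $\eta\to0$, and the claim follows from Lemma 5.4.

Otherwise, view $G[V_1]$ as a product space whose $v$-th coordinate records the edges from $v$ to smaller vertices. Suppose that $(I,Y)$ is good in a graph $G_1$, and let $G_2\in\mathcal B$. Let $W$ be the set of coordinates in $I\cup Y$ at which the two graphs differ. Deleting the edges at $W$ turns $G_2[I\cup Y]$ into a subgraph of $G_1[I\cup Y]$, and so makes $(I,Y)$ good. Hence $|W|>\omega$. For large $d_0$, Lemmas 3.2 and 5.4 give
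$$\mathbb P(\mathcal B)\le2\exp\Big(\eta-\frac{\omega}{12\ell}\Big)\le2\exp\Big(-\frac{\omega}{24\ell}\Big)\to0,$$
which proves the claim.

Outside $\mathcal B$, choose a set $W$ with $|W|\le\omega$ and a candidate $(I,Y)$ that is good once the edges at $W$ are deleted. Make this choice depend only on $G[V_1]$. Let $K$ be the set of vertices outside $V_1$ with no neighbour in $Y$. By (5.3), $|K|$ is conditionally binomial with mean at least $20\Lambda$. So w.h.p. $|K|\ge3\Lambda\ge a+y$.

After the deletion, $Y$ is anticomplete to $I\cup K$, and $I$ has deficiency at least $a$. By (D1) and (D3), the modified graph has deficiency at least $a+y$. Restoring the edges at $W$ increases the treedepth by at most $|W|$. Therefore, w.h.p.,
$$\delta(V)\ge a+y-\omega\ge\Lambda+\sqrt2h-(C_2+C)\omega.$$
This establishes (2.3), and hence Theorem 1.2. ∎

## Appendix A. Moment estimates

*Proof of Lemma 5.1.* By (1.2) and (2.2),
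$$\mu_k=\frac{n!}{(n-2m)!\,(t!\,s!)^2}\,\theta=(1+o(1))\frac{n^{2m}}{(t!)^2}\,q^{k(k+1)/2-t(t+1)}\rho_s.$$
Write $k=(2+\sqrt2)L+x$. Both $x$ and $L-t$ are $O(\ln L)$. Stirling's formula and Lemma 3.3 give
$$\begin{aligned}
\log_b\mu_k&=L^2-\tfrac12(k-2L)^2+(L-t)^2+t-\tfrac k2-2t\log_b(t/\mathrm e)+s\log_b\rho+o(L)\\
&=\sqrt2L\Big(-x-\tfrac12-\sqrt2\log_b(L/\mathrm e)+\log_b\rho+o(1)\Big).
\end{aligned}$$
The last bracket equals $\kappa_n-k+o(1)$. ∎

For the second moment, we need to know that two patterns with few additional pairs have almost the same frame. We view patterns of proper frames as undirected graphs. Let $R=\lceil L^{2/3}\rceil$. A proper frame $Q'$ is *close* to a proper frame $Q$ if each of $A_0',B_0',A',B'$ has symmetric difference of size at most $22R$ with one of $A_0,B_0,A,B$.

**Lemma A.1** (Rigidity). *Let $H,H'$ be patterns of proper frames $Q,Q'$, and suppose that $Q'$ has $u\le s$ vertices outside $Q$. If $|H'\setminus H|\le tu+R^2$, then $Q'$ is close to $Q$.*

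*Proof.* Consider $u_1$ rows and $u_2$ columns of a pattern, where $u_1+u_2=u$. Neighbourhoods in a pattern are nested. So the number of pairs meeting these vertices is smallest for the last $u_1$ rows and the first $u_2$ columns. Since $u\le s$, no pair joins one of those rows to one of those columns. Hence any $u$ vertices of a pattern meet at least
$$\sum_{i=1}^{u_1}(t+i)+\sum_{j=1}^{u_2}(t+j)\ge tu+u^2/4\tag{A.1}$$
pairs.

Apply (A.1) to the vertices of $Q'$ outside $Q$. It follows that $u\le2R$, and that at most $R^2$ pairs of $H'\setminus H$ join two common vertices of the frames. Since $|H|=|H'|$, the same holds for $H\setminus H'$.

Among any $3R$ rows of $Q'$, at least $R$ are common vertices. One of these, say $v$, meets at most $4R$ of the at most $2R^2$ pairs just counted. Its neighbourhoods $\Gamma$ in $H$ and $\Gamma'$ in $H'$ therefore satisfy
$$|\Gamma\triangle\Gamma'|\le4R+2u\le8R.$$

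If $v$ is chosen among the last $3R$ rows, then $\Gamma'$ contains $B_0'$ and has at most $t+3R$ elements. The set $\Gamma$ contains $A_0$ or $B_0$ and has at most $t+11R$ elements. So $B_0'$ differs from $A_0$ or $B_0$ in at most $22R$ vertices.

If $v$ is chosen among the first $3R$ rows, then $\Gamma'=B'$. The set $\Gamma$ lies in $A$ or $B$ and has at least $m-8R$ elements. So $B'$ differs from $A$ or $B$ in at most $16R$ vertices.

The same argument for columns handles $A_0'$ and $A'$. ∎

*Proof of Lemma 5.2.* Fix a proper frame $Q$. By symmetry,
$$\mathbb E[N_k^2]=\mu_k\sum_{Q'}\mathbb P(Q'\text{ good}\mid Q\text{ good}).\tag{A.2}$$
Let $j$ be the number of vertices common to $Q$ and $Q'$, and let $u=2m-j$. Note that $j\ge k$ is equivalent to $u\le s$. We split the sum into three parts.

*Frames with $j<k$.* At most $j^2/4$ pairs of $A'\times B'$ lie inside $Q$. Being good is a decreasing event, so the conditional probability is at most $\theta b^{j^2/4}\le\theta n^{0.9j}$. The proportion of proper frames with $j$ common vertices is at most $\binom{2m}j(2m/n)^j$. These frames contribute at most
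$$\mu_k\sum_{j\ge0}(4m^2n^{-0.1})^j=(1+o(1))\mu_k.$$

*Frames with $u\le s$ that are not close to $Q$.* For given $u$, there are at most $n^u5^{3m}$ of them. By Lemma A.1, a union bound over both patterns and (2.2), each conditional probability is at most $(s!)^4q^{tu+R^2}$. By (2.1), these frames contribute at most $\mathrm e^{O(L\ln L)}q^{R^2}=o(1)$.

*Frames close to $Q$.* Here $u\le44R$, and for given $u$ there are at most $n^u\mathrm e^{O(R\ln L)}$ such frames. Call a vertex of $Q'$ *new* if it lies outside $Q$. Suppose that $Q'$ is good.

- Each new vertex of $A_1'\cup B_1'$ forms $t$ non-edges with $B_0'$ or $A_0'$.
- Each new vertex of $A_0'\cup B_0'$ forms at least $m-u\ge t$ non-edges with the vertices of $B'$ or $A'$ that are not new.

These pairs are distinct, are determined by $Q'$, and do not lie inside $Q$. So the conditional probability is at most $q^{tu}$. By (2.1), these frames contribute at most $\mathrm e^{O(R\ln L)}=n^{o(1)}$.

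Inserting the three bounds into (A.2) proves the lemma. ∎

*Proof of Lemma 5.3.* We may assume $1\le\sigma\le|X|$. Suppose that $\delta(X)\ge\sigma$. By (D1), some subset of $X$ has deficiency exactly $\sigma$. Take an optimal elimination forest of this subset, and a longest root-to-leaf path $P$ in it.

The remaining vertices form a set $Z$ of size $\sigma$. It is a union of subtrees $Z_1,Z_2,\dots$ with heights $h_1\ge h_2\ge\dots$. Since $P$ is longest, $Z_i$ is anticomplete to the lowest $h_i$ vertices of $P$.

As is done for linear orders in [7], we record this forest only at scale $w=\lceil\omega\rceil$. Call $Z_i$ *tall* if $h_i>w$. List $Z$ in depth-first preorder, running through $Z_1,Z_2,\dots$ in turn. Cut the list after every $w$ vertices and after each tall tree. This gives at most $2\sigma/w+1\le13\ell$ intervals.

The *type* of $v\in Z$ is the pair $(i(v),j(v))$. Here $i(v)$ is the index of the interval containing $v$, and $j(v)$ is that of the interval containing the last vertex of its subtree. If $i(u)<i(v)<j(u)$, then $v$ descends from $u$, and so $j(v)\le j(u)$. The types with $i<j$ are thus the edges of an outerplanar graph on the intervals. Hence there are at most $39\ell$ types in total.

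We record the following data.

- The set $Z$. There are at most $2^{|X|}$ choices.
- The unlabelled ordered forest on $Z$. There are at most $4^\sigma$ choices. It determines the available types and the intervals forming each tall tree.
- The type of each vertex of $Z$. There are at most $(39\ell)^\sigma$ choices.
- For each $v\in X\setminus Z$, the number $\gamma(v)$ of tall trees $Z_i$ such that $v$ is among the lowest $h_i$ vertices of $P$. Since $\sum_v\gamma(v)\le\sigma$, there are at most $\binom{|X|}\sigma\le2^{|X|}$ choices.

Altogether there are at most $C^\Lambda\ell^\sigma$ records.

A record determines two families of non-edges. The first consists of the pairs $u,v\in Z$ with $j(u)<i(v)$. It misses at most $w\sigma$ of the pairs in $Z$ that are incomparable in the forest, and at most $\sum_i|Z_i|h_i$ pairs are comparable. The second consists of the pairs joining $v\in X\setminus Z$ to $Z_1\cup\dots\cup Z_{\gamma(v)}$. Their total number is at least
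$$\binom\sigma2-\sum_i|Z_i|h_i-w\sigma+\sum_{i:\,h_i>w}|Z_i|h_i\ \ge\ \binom\sigma2-2w\sigma.$$
Since $b^w\le C$, a union bound over the records proves the lemma. ∎

*Proof of Lemma 5.4.* Let $N$ be the number of good candidates, $\nu=\mathbb E[N]$, and $a'=a+r$.

*First moment.* Let $T$ be the rooted binary tree on $a'$ vertices in which the two subtrees below each vertex differ in size by at most one. Its height is at most $r$. At most $2^j$ vertices have exactly $j$ proper ancestors. So the number of ancestor–descendant pairs is at least
$$a'r-\sum_{j<r}2^j(r-j)\ge a'r-2^{r+1}\ge a'r-16a.$$
Hence $T$ has at most $a^2/2+16a$ incomparable pairs.

There are at least $a'!\,2^{-a'}$ labelled copies of $T$ on a given set $I$. Say that a copy *fits* if its edges are present in $G$ and its incomparable pairs are non-edges.

At most $2^{a'}$ copies fit any one graph. Indeed, removing the root of a fitting copy splits $G[I]$ into components of size at most $a'/2$, which are exactly the subtrees below the root. The root is therefore a centroid of every spanning tree of $G[I]$, so there are at most two choices for it. The bound follows by recursion in the components.

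A fitting copy is an elimination forest. Consequently,
$$\mathbb P(\operatorname{td}(G[I])\le r)\ge a'!\,4^{-a'}p^{a'}q^{a^2/2+16a}.$$
We have $\binom{n_1}y\ge(d/(2\ell))^y$ and $(n_1-g)p\ge d/3$. Hence
$$\nu\ge C^{-\Lambda}\,b^{\,hy+a'(\Lambda-y)-a^2/2}.$$
Since $a'(\Lambda-y)\ge aM$ and $hy\ge h^2-C\Lambda\omega$, the exponent of $b$ is at least
$$h^2-\tfrac12(a-M)^2-C\Lambda\omega\ge(C_2-C)\Lambda\omega$$
for large $d_0$. Thus, with $C$ independent of $C_2$,
$$\nu\ge\mathrm e^{(C_2-C)\Lambda}.\tag{A.3}$$

*Second moment.* Condition on one candidate being good, and let a second candidate $(I',Y')$ share $j$ vertices with it. Such candidates make up a proportion at most
$$\binom gj(g/n_1)^j\le\binom gj(6\ell/d)^j$$
of all candidates. Being good is a decreasing event, so the conditioning multiplies its probability by at most $b^{j^2/2}$.

For $j\le\Lambda$, we have $b^{j/2}\le\sqrt d$. These candidates contribute at most $(1+6\ell/\sqrt d)^g\le\mathrm e^\eta$ to $\mathbb E[N^2]/\nu^2$.

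For $\Lambda<j\le2y$, we have $b^{j/2}\le\mathrm e^{-4}d/\ell$. These candidates contribute at most $2^g(6\mathrm e^{-4})^\Lambda\le(48\mathrm e^{-4})^\Lambda=o(1)$.

For $j>2y$, the second candidate has $u=g-j<a'-y$ new vertices, say $u_1$ in $I'$ and $u_2$ in $Y'$. They meet $u_1y+u_2(a'-u_1)\ge uy$ pairs of $I'\times Y'$. These pairs must be non-edges and are unaffected by the conditioning. By (5.3), the contribution is at most
$$\frac1\nu\sum_{u}2^g\binom gu\binom nuq^{uy}\le\frac{4^g\exp(nq^y)}\nu\le\frac{\mathrm e^{C\Lambda}}\nu.$$
By (A.3), this tends to zero if $C_2$ is large enough.

Hence $\mathbb E[N^2]\le(\mathrm e^\eta+o(1))\nu^2$, and the Cauchy–Schwarz inequality proves the lemma. ∎
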